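\documentclass[leqno,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lemma}{Lemma}

\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\LUC}{\operatorname{LUC}}
\newcommand{\Cred}{\mathrm{C}^*_{\mathrm{red}}}
\newcommand{\Cc}{\mathrm{C}_{\mathrm{c}}}
\newcommand{\Ltwo}{\mathrm{L}^2}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{center}
  \textbf{\LARGE Traces and the amenable radical,\\[0.2em] without boundaries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1em}

\begin{center}
\begin{minipage}{0.8\linewidth}
\textbf{Abstract}.
We give an elementary proof of the theorem of Kennedy and Raum that non-zero
traces on a reduced group C*-algebra exist precisely when the amenable radical
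is open, and that they concentrate on this subgroup. The Cauchy--Schwarz
inequality and a telescoping sum take the place of boundary theory.
\end{minipage}
\end{center}

\section*{Introduction}

The traces on the reduced C*-algebra $\Cred(G)$ of a locally compact group $G$
are governed by the amenable radical $\Rad(G)$, the largest closed amenable
normal subgroup of $G$. Here a trace is a bounded positive functional $\tau$
with $\tau(ab)=\tau(ba)$. For discrete groups, Breuillard, Kalantar, Kennedy
and Ozawa \cite[Theorem~4.1]{BKKO} showed that traces vanish on the group
elements outside $\Rad(G)$.

For a non-discrete group, zero may be the only trace. Forrest, Spronk and
Wiersma \cite{FSW17} asked when this happens and settled the compactly
generated case, which they revisited in \cite{FSW22}. The general answer is due
to Kennedy and Raum \cite{KR}, and our purpose is to give a simpler proof of it.

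\begin{theorem}[Kennedy--Raum]\label{thm:main}
For a locally compact group $G$, there is a non-zero trace on $\Cred(G)$
precisely when $\Rad(G)$ is open. In that case each trace $\tau$ satisfies
$\tau=\tau\circ\E$, where $\E\colon\Cred(G)\to\Cred(\Rad(G))$ is the canonical
conditional expectation.
\end{theorem}

Kennedy and Raum extend a trace to a completely positive map on the multiplier
algebra of a crossed product, using the equivariant injectivity of the algebra
of continuous functions on the Furstenberg boundary. They then apply Furman's
theorem \cite[Proposition~7]{Fur} that $\Rad(G)$ is the kernel of the action on
this boundary. The simplest earlier argument known to us is that of Haagerup
\cite[Theorem~3.3]{Haa}, written for discrete groups. It replaces injectivity by
the Hahn--Banach theorem, but still relies on Furman's theorem. In both proofs
it is that theorem, and the theory of strongly proximal actions behind it, which
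supplies the amenability.

We construct an invariant mean directly from the trace. An arbitrary extension
of a tracial state to $\mathcal B(\Ltwo(G))$ defines an averaging operator $P$
on functions on $G$. If the trace does not vanish at $g$, then the
Cauchy--Schwarz inequality bounds the effect of translation by $g$ in terms of
variances. Under iteration of $P$ these variances telescope, so every
$P$-invariant mean is $g$-invariant. No boundary actions, crossed products,
injectivity or structure theory are used, and discrete and non-discrete groups
are treated alike. In particular, we obtain a boundary-free proof of the
following well-known consequence of Theorem~\ref{thm:main}.

\begin{corollary}[{\cite{BKKO}}]
If $G$ is discrete, then the canonical trace is the only tracial state on
$\Cred(G)$ exactly when $\Rad(G)=\{e\}$.
\end{corollary}

\section*{Acknowledgement}

The idea of extending the trace by Hahn--Banach and translating the extension is
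taken from \cite[Lemma~3.2]{Haa}. Inequality \eqref{eq:variance} below is a
quantitative form of the multiplicative domain computation in \cite{BKKO},
\cite[Lemma~3.1]{Haa} and \cite{KR}, where the boundary serves to make the
variances zero. The principle that iterating a Markov operator turns overlap
into invariance is that of the zero-two law \cite{OS,Fog}, and the telescoping
of variances is familiar from martingale theory. Stationary states for random
walks were brought to this subject by Hartman and Kalantar \cite{HK}. The
remaining steps, including the construction of a trace when $\Rad(G)$ is open,
are standard; compare \cite{FSW17,KR}.

\section*{Proof of Theorem \ref{thm:main}}

Let $\lambda$ be the left regular representation of $G$, and write
$f_g(x)=f(gx)$ for a function $f$ on $G$. Let $\LUC(G)$ be the algebra of
bounded real functions $f$ such that $\|f_g-f\|_\infty\to0$ as $g\to e$. These
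functions are continuous, and we let them act on $\Ltwo(G)$ by multiplication,
so that
\[
  (f_g)_h=f_{gh}\qquad\text{and}\qquad f\lambda_g=\lambda_g f_g .
\]
A mean is a positive unital linear functional on $\LUC(G)$. Recall that $G$ is
amenable if some mean $m$ satisfies $m(f_g)=m(f)$ for all $f$ and $g$
\cite[Appendix~G]{BHV}.

\begin{lemma}
Let $\omega$ be a state on $\mathcal B(\Ltwo(G))$ such that the function
$u(g)=\omega(\lambda_g)$ is invariant under conjugation. Then there is a mean
$m$ such that $m(f_g)=m(f)$ whenever $f\in\LUC(G)$ and $u(g)\neq0$.
\end{lemma}

\begin{proof}
For $f\in\LUC(G)$ define
\[
  Pf(x)=\omega(f_x),\qquad Vf=P(f^2)-(Pf)^2 .
\]
The map $P$ is linear, positive, unital and contractive, and $P(f_g)=(Pf)_g$.
Hence it maps $\LUC(G)$ into itself. The function $Vf$ is a variance:
$Vf(x)=\omega\bigl((f_x-Pf(x))^2\bigr)\geq0$.

Fix $g,x\in G$ and put $s=x^{-1}gx$, $a=Pf(x)$ and $b=P(f_g)(x)$. Since
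$f_x\lambda_s=\lambda_sf_{gx}$, we have
\[
  (a-b)\lambda_s=\lambda_s(f_{gx}-b)-(f_x-a)\lambda_s .
\]
Apply $\omega$, and use the Cauchy--Schwarz inequality on each of the two terms
on the right. As $u(s)=u(g)$, we get
$|u(g)|\,|a-b|\leq V(f_g)(x)^{1/2}+Vf(x)^{1/2}$. Thus, pointwise on $G$,
\begin{equation}\label{eq:variance}
  |u(g)|^2\bigl(Pf-P(f_g)\bigr)^2\leq 2\,Vf+2\,V(f_g).
\end{equation}

Let $m$ be a weak* cluster point of the means
$f\mapsto\frac1n\sum_{k=0}^{n-1}P^kf(e)$. Then $m\circ P=m$. Applying $m$ to
\eqref{eq:variance} and using $m(h)^2\leq m(h^2)$, we obtain
\begin{equation}\label{eq:mean}
  |u(g)|^2\bigl(m(f)-m(f_g)\bigr)^2\leq 2\,m(Vf)+2\,m(V(f_g)).
\end{equation}
Now replace $f$ by $P^nf$, and hence $f_g$ by $P^n(f_g)$. The left side of
\eqref{eq:mean} does not change. The right side tends to $0$, because for every
$h\in\LUC(G)$ the non-negative numbers
\[
  m(V(P^nh))=m\bigl((P^nh)^2\bigr)-m\bigl((P^{n+1}h)^2\bigr),\qquad n\geq0,
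\]
have sum at most $m(h^2)$. So the left side is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\tau$ is a non-zero trace on $\Cred(G)$, scaled to be a state.
Extend it by Hahn--Banach to a state $\omega$ on $\mathcal B(\Ltwo(G))$, and put
$u(g)=\omega(\lambda_g)$. We check that $u$ is the usual positive definite
function of $\tau$. If $(e_i)$ is an approximate unit of positive contractions
in $\Cred(G)$, then
\[
  |u(g)-\tau(\lambda_ge_i)|^2\leq\omega\bigl((1-e_i)^2\bigr)
  \leq1-\tau(e_i)\longrightarrow0 .
\]
So $u$ is the uniform limit of the continuous functions
$g\mapsto\tau(\lambda_ge_i)$. It is therefore continuous, and for
$\varphi,\psi\in\Cc(G)$ we have
$\int\varphi u=\lim_i\tau(\lambda(\varphi)e_i)$, whence
\begin{equation}\label{eq:function}
  \tau(\lambda(\varphi))=\int_G\varphi u,\qquad
  \tau(\lambda(\varphi)\lambda(\psi))
  =\iint\varphi(s)\psi(t)u(st)\dd s\dd t .
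\end{equation}
By the second formula, the trace identity for $\tau$ is equivalent to
$u(st)=u(ts)$ for all $s,t\in G$. Thus the lemma applies and provides a mean
$m$.

The set $\{g\in G\mid u(g)\neq0\}$ is open, invariant under conjugation and
contains $e$. It generates an open normal subgroup $N$, and $m$ is invariant
under $N$. Choose representatives $t$ for the cosets $Nt$, and define
$r\colon G\to N$ by $r(nt)=n$. For $f\in\LUC(N)$ and $n\in N$ we have
$(f\circ r)_n=f_n\circ r$. Since $N$ is open, this shows that
$f\circ r\in\LUC(G)$, and then that $f\mapsto m(f\circ r)$ is an invariant mean
on $\LUC(N)$. So $N$ is amenable. Consequently $\Rad(G)$ contains $N$ and is
open.

For the converse, suppose that $R=\Rad(G)$ is open. The expectation $\E$ is then
given by $\E(\lambda(\varphi))=\lambda(1_R\varphi)$ for $\varphi\in\Cc(G)$. By
the Hulanicki--Reiter theorem \cite[Theorem~G.3.2]{BHV}, the trivial
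representation of the amenable group $R$ defines a character $\chi$ of
$\Cred(R)$. The non-zero positive functional $\chi\circ\E$ satisfies
\eqref{eq:function} with $1_R$ in place of $u$. As $R$ is normal,
$1_R(st)=1_R(ts)$, so $\chi\circ\E$ is a trace.

It remains to factor a tracial state $\tau$ through $\E$. We saw that its
function $u$ vanishes outside $N\subset R$. Hence
\[
  \tau(\lambda(\varphi))=\int_G\varphi u=\int_G1_R\varphi u
  =\tau\bigl(\E(\lambda(\varphi))\bigr)
\]
for all $\varphi\in\Cc(G)$, and $\tau=\tau\circ\E$ by density.
\end{proof}

\end{document}
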